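\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fan}{\operatorname{Fan}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Mld}{\operatorname{Mld}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Limits of toric minimal log discrepancies]
{The limits of toric minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure and the accumulation points of the set of
toric minimal log discrepancies, in every dimension and for every
set of coefficients.
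\end{abstract}

\maketitle

\section*{Introduction}

\footnotetext[1]{2020 Mathematics Subject Classification.
Primary: 14B05. Secondary: 14M25.}

Shokurov's approach to the termination of flips~\cite{Sh88,Sh04}
rests on two conjectures about minimal log discrepancies. A proof of
the first, lower semicontinuity, has recently been given by
Landi~\cite{Landi}. The second is the ascending chain condition. It
comes with the expectation that a limit of minimal log discrepancies
is a minimal log discrepancy in smaller dimension. In this note we
find exactly which numbers are limits in the toric case.

Fix a set $A$ with $1\in A\subseteq[0,1]$. We say that a toric log
variety $(X,B)$ is {\em of type} $A$ if the coefficients of $B$ have
the form $1-a$ with $a\in A$. Let $\Mld^{tor}_d(A)$ be the set of
minimal log discrepancies of such pairs at points of codimension $d$.
For $S\subset\R$, write $\bar S$ for the closure, $S'$ for the set of
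accumulation points, and $S^{(k)}$ for the $k$-th derived set. Put
$$
\hat A=\{\tfrac1n;n\ge1\}\cdot\bar A,\qquad
R_n(A)=\{0\}\cup\bigcup_{1\le s\le n}\Mld^{tor}_s(\hat A).
$$
Extending work of Borisov~\cite{Bo97}, Ambro~\cite[Theorem 1]{Am06}
described $\Mld^{tor}_d(A)$ and showed that it inherits the ascending
chain condition from $A$. Under the hypothesis $A'\subseteq\{0\}$ he
proved the inclusion
$$
\Mld^{tor}_d(A)'\subseteq R_{d-1}(A),
$$
with equality if $A$ is stable under division by positive integers.

Two more sets are needed for an exact answer. A {\em toric Fano germ}
consists of a toric log variety $(X,B)$ and a toric contraction
$f\colon X\to Z$, where $Z$ is affine of positive dimension with an
invariant point $z$, and $-(K_X+B)$ is $f$-ample. We allow $f$ to be
an isomorphism. The germ is {\em trivial} if $f$ is an isomorphism,
$B=0$ and $X$ has canonical singularities. Its minimal log discrepancy
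is the least log discrepancy of a divisor with centre in $f^{-1}(z)$.
Let $\Fan_n(A)$ be the set of minimal log discrepancies of nontrivial
toric Fano germs of type $A$ with $\dim X=n$.

Let $P_d(A)$ be the set of minimal log discrepancies, at the invariant
point, of $\Q$-factorial affine toric log varieties of type $\bar A$
and dimension $2,\ldots,d$, for which some invariant prime divisor has
log discrepancy in $A'$. This set is empty if $A$ is finite.

\begin{theom}\label{main}
Let $1\in A\subseteq[0,1]$ and $d\ge2$.
\begin{itemize}
\item[(1)] The closure of $\Mld^{tor}_d(A)$ is
$\Mld^{tor}_d(\bar A)\cup R_{d-1}(A)$.
\item[(2)] We have
$$
\Mld^{tor}_d(A)'=\{0\}\cup\Fan_{d-1}(\hat A)\cup P_d(A).
$$
\item[(3)] Suppose that $r\in R_{d-1}(A)$ is not an accumulation point
of $\Mld^{tor}_d(A)$. Then $0,1\notin A'$. Moreover, either $r=d-1$,
or $r$ is the minimal log discrepancy of a terminal cyclic quotient
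singularity of dimension $d-1$, it satisfies $1<r<d-4$, and its
denominator exceeds $2^{2^{(d-r-4)/2}}$.
\item[(4)] Assume $A'\subseteq\{0\}$. Then
$\Mld^{tor}_d(A)'=R_{d-1}(A)$ if and only if $A$ is infinite. If $A$
is finite and $d\le5$, then
$$
\Mld^{tor}_d(A)'=R_{d-1}(A)\setminus\{d-1\}.
$$
\item[(5)] Assume $A'\subseteq\{0\}$. Then
$$
\Mld^{tor}_d(A)^{(k)}=R_{d-k}(A)\quad\mbox{for } 2\le k\le d,
$$
and the positive elements of $\Mld^{tor}_d(A)$, in decreasing order,
have order type $\omega^d$.
\end{itemize}
\end{theom}

We also determine the limits of strictly increasing sequences, for
arbitrary $A$ (Theorem~\ref{acc}). Part (4) corrects one value in the
equality stated for $d=2$ in~\cite[Theorem 1 and Lemma 4.2]{Am06}. If
$A$ is finite, then $1$ is not an accumulation point of
$\Mld^{tor}_2(A)$; the sequence proposed there for this value is
constant.

The closest earlier converse to Ambro's inclusion is due to
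Borisov~\cite[Theorem 2.2]{Bo97}. He realizes the minimal log
discrepancy $r$ of an $n$-dimensional cyclic quotient as a limit in
dimension $n+\lceil r\rceil$, which is what one needs for $A=\{1\}$
and $r<1$. Section 3 generalizes his construction. The use of closed
subgroups of a real torus goes back to Lawrence~\cite{La91} and
Borisov~\cite{Bo99}, and limits of such subgroups play a similar role
in~\cite{GK}. The description of a toric extremal contraction by one
linear relation is Reid's~\cite{Re83}. Toric Fano germs are studied,
for other purposes, in~\cite{Am22}.

One question is left open. For finite $A$ and $d\ge6$, we do not know
whether the set in (2) equals $R_{d-1}(A)\setminus\{d-1\}$, that is,
whether the second alternative in (3) is empty. This is the analogue
of~\cite[Question 1]{Bo97}, which is posed for the minimum over the
whole singular locus and is checked there for $d\le4$.

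\section{Toric log varieties and contractions}

We work over an algebraically closed field of characteristic zero,
with the conventions of~\cite{Am06,Oda}. From now on
$1\in A\subseteq[0,1]$ and $d\ge2$.

Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. Inequalities
$y>0$ and $y\ge0$ are meant coordinatewise. A {\em group in} $\R^n$ is
a closed subgroup $H$ containing $\Z^n$. Its identity component $H^0$
is a rational linear subspace, and its components form a locally
finite family of rational affine subspaces. A {\em lattice in} $\R^n$
is a discrete group $N$ in $\R^n$. It is {\em primitive} if
$N\cap\R e_i=\Z e_i$ for every $i$. For $a\in[0,1]^n$ we set
$$
\mld(H,a)=\inf\{\langle y,a\rangle;\ y\in H,\ y>0\},
$$
with value $0$ if $n=0$. The following properties are immediate.
\begin{itemize}
\item[(a)] The infimum can be taken over $H\cap(0,1]^n$. Hence
$|\mld(H,a)-\mld(H,b)|\le\sum_i|a_i-b_i|$. For a lattice the infimum
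is attained, and it is strictly increasing in each $a_i$.
\item[(b)] $\mld(H_1\times H_2,(a,b))=\mld(H_1,a)+\mld(H_2,b)$.
\item[(c)] If $a_i=0$, the value is unchanged by the projection which
forgets the $i$-th coordinate.
\end{itemize}
A primitive lattice $N$ and the positive orthant define a
$\Q$-factorial affine toric variety. For the boundary
$\sum(1-a_i)V(e_i)$, its minimal log discrepancy at the invariant
point is $\mld(N,a)$.

\begin{prop}[{\cite[Proposition 2.3]{Am06}}]\label{ambro}
$\Mld^{tor}_d(A)$ is the set of numbers $\mld(N,a)$, where
$2\le s\le d$, $N$ is a primitive lattice in $\R^s$, and $a\in A^s$.
\end{prop}

In~\cite{Am06} one has $N=\Z^s+\Z x$, with $x$ attaining the minimum.
This gives the same set, since $N$ can always be replaced by such a
sublattice. By (a), $\Mld^{tor}_d(\bar A)$ lies in the closure of
$\Mld^{tor}_d(A)$, so the two sets have the same accumulation points.

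\begin{lem}\label{R}
$R_n(A)$ is the set of numbers $\mld(N,a)$, where $0\le s\le n$,
$N$ is any lattice in $\R^s$, and $a\in\bar A^s$.
\end{lem}

\begin{proof}
Let $N\cap\R e_i=\frac1{k_i}\Z e_i$. Multiplying the $i$-th coordinate
by $k_i$ makes $N$ primitive and replaces $a_i$ by $a_i/k_i$. This
operation can be reversed. Now use Proposition~\ref{ambro} and
$\Mld^{tor}_1(\hat A)=\hat A$.
\end{proof}

\begin{lem}\label{cara}
Let $\Lambda$ be a free abelian group of finite rank, and
$C\subseteq\Lambda_\R$ a convex cone with nonempty interior. Let
$\psi$ be a function on $C$ whose minimum $r$ on $\Lambda\cap\Int C$
is attained at $x=\sum_{i=1}^sx_ig_i$, where $x_i>0$ and the
$g_i\in\Lambda\cap C$ are linearly independent. Assume that $\psi$ is
linear on the cone spanned by the $g_i$, with $a_i=\psi(g_i)\in[0,1]$.
Then
$$
r=\mld(N,a),\quad\mbox{where }\
N=\{y\in\R^s;\ \textstyle\sum y_ig_i\in\Lambda\}.
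$$
\end{lem}

\begin{proof}
If $y>0$, then $\sum y_ig_i\in\epsilon x+C\subseteq\Int C$ for small
$\epsilon>0$. So $\langle y,a\rangle\ge r$ for positive $y\in N$, with
equality at $(x_1,\ldots,x_s)$.
\end{proof}

We recall how a toric Fano germ is read from its fan $\Delta$ in
$\Lambda_\R$. Contractions onto an affine toric variety of positive
dimension with an invariant point correspond to fans whose support $C$
is a convex cone with nonempty interior, different from $\Lambda_\R$.
The cone of $Z$ is $C$ modulo its largest linear subspace.

The log discrepancy function $\psi\colon C\to\R$ agrees with a linear
form $\psi_\sigma$ on each maximal cone $\sigma$. The divisor
$-(K_X+B)$ is $f$-ample if and only if $\psi_\sigma(g)<\psi(g)$
whenever $g$ spans a ray of $\Delta$ outside $\sigma$, and then $\psi$
is convex. A toric log resolution shows that the minimal log
discrepancy of the germ is the minimum of $\psi$ on
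$\Lambda\cap\Int C$. The germ is trivial if and only if $\Delta$ has a
single maximal cone and $\psi\ge1$ on $\Lambda\cap C\setminus\{0\}$.

\section{Limits of lattices}

For lattices $N_k$ and a group $H$ in $\R^n$, we write $N_k\to H$ if
$N_k\subseteq H$ for all $k$, and every open set which meets $H$ meets
$N_k$ for all large $k$. If also $a^k\to a$, then (a) gives
$$
\lim_{k\to\infty}\mld(N_k,a^k)=\mld(H,a).
$$
The next lemma is a standard compactness statement.

\begin{lem}\label{compact}
Every sequence of lattices in $\R^n$ has a subsequence with $N_k\to H$
for some group $H$.
\end{lem}

\begin{proof}
Let $M_k\subseteq\Z^n$ be the dual of $N_k$. After a diagonal
argument, the indicator functions of the $M_k$ converge pointwise to
that of a subgroup $M\subseteq\Z^n$. Since $M$ is finitely generated,
we may assume $M\subseteq M_k$ for all $k$. Then $N_k$ lies in
$H=\{y;\langle y,M\rangle\subseteq\Z\}$. These indicator functions are
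the Fourier transforms of the Haar probability measures of $N_k/\Z^n$
and $H/\Z^n$. So the measures converge weakly, and $N_k\to H$.
\end{proof}

Consider the finitely many components of a group $H$ which meet
$(0,1]^n$. Each of them cuts the orthant $y\ge0$ in a rational
polyhedron. The vertices of these polyhedra will be called the
{\em vertices} of $H$. A vertex is rational, and at least $\dim H^0$
of its coordinates are zero.

\begin{lem}\label{vertex}
The number $\mld(H,a)$ is the minimum of $\langle p,a\rangle$ over the
vertices $p$ of $H$. If $p$ attains it and $I=\{i;p_i>0\}$, then
$$
\mld(H,a)=\mld(\Z^I+\Z p_I,a_I).
$$
\end{lem}

\begin{proof}
Each of the above polyhedra is the closure of its positive points,
which proves the first claim. Choose $v\in H^0$ with $p+v>0$; thus
$v_j>0$ for $j\notin I$. Let $y$ be a positive point of $\Z^I+\Z p_I$,
extended by zero outside $I$. Then $y+tv$ is a positive point of $H$
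for small $t>0$. Hence $\langle y,a\rangle\ge\mld(H,a)$, with equality
for $y=p$.
\end{proof}

\begin{prop}\label{dich}
Let $N_k\to H$ in $\R^n$ and $a^k\to a$ in $\bar A^n$. Put
$r=\mld(H,a)$, and assume $\mld(N_k,a^k)\ne r$ for all $k$. Then one
of the following holds:
\begin{itemize}
\item[(i)] $r=\mld(N_k,a)$ for large $k$, and $a_i\in A'$ for some $i$.
\item[(ii)] $\langle H^0,a\rangle\ne0$ and $r\in R_{n-\dim H^0}(A)$.
\end{itemize}
\end{prop}

\begin{proof}
If $\langle H^0,a\rangle\ne0$, then (ii) follows from
Lemmas~\ref{vertex} and~\ref{R}. Otherwise, let $p$ be a vertex with
$\langle p,a\rangle=r$. The positive points of $p+H^0$ form a nonempty
open subset of $H$ on which $\langle\cdot,a\rangle=r$. It meets $N_k$
for large $k$, so $\mld(N_k,a)=r$. Therefore $a^k\ne a$ for large $k$,
and some $a_i$ lies in $A'$.
\end{proof}

\section{The set $W_d(A)$}

\begin{defn}
Let $W_d(A)$ be the set of numbers $\mld(H,a)$, where $a\in\bar A^d$
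and $H$ is a group in $\R^d$ such that $H^0$ is a line, $H^0$ is not a
coordinate axis, and $\langle H^0,a\rangle\ne0$.
\end{defn}

\begin{lem}\label{approx}
We have $R_{d-2}(A)\cup W_d(A)\subseteq\Mld^{tor}_d(A)'$.
\end{lem}

\begin{proof}
Let $(H,a)$ be as in the definition of $W_s(A)$, with $2\le s\le d$.
Write $H^0=\R v$ with $v\in\Z^s$. Since $e_i\notin H^0$, there is a
positive integer $K$ with $H\cap\R e_i\subseteq\frac1K\Z e_i$ for all
$i$. Set
$$
u_k=(1,\ldots,1)+kKv,\qquad
N_k=\{y\in H;\ \langle y,u_k\rangle\in\Z\}.
$$
We have $\langle v,u_k\rangle\to\infty$. For large $k$, the group
$N_k$ meets each component of $H$ in a coset of
$\Z v/\langle v,u_k\rangle$. So it is a lattice, and $N_k\to H$. If
$te_i\in N_k$, then $Kt$ and $t(1+kKv_i)$ are integers, hence so is
$t$. Thus $N_k$ is primitive.

The infimum $\mld(H,a)$ is not attained, because a positive point of
$H$ can be moved along $H^0$ so as to decrease
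$\langle\cdot,a\rangle$. Hence the numbers
$\mld(N_k,a)\in\Mld^{tor}_d(\bar A)$ are strictly larger than their
limit $\mld(H,a)$. This proves $W_s(A)\subseteq\Mld^{tor}_d(A)'$.

Finally, let $N$ be a lattice in $\R^s$ with $s\le d-2$, and
$a\in\bar A^s$. For $H=N\times(\Z^2+\R(1,1))$ we obtain
$\mld(N,a)=\mld(H,(a,1,1))\in W_{s+2}(A)$.
\end{proof}

\begin{prop}\label{fano}
We have
$$
R_{d-2}(A)\cup W_d(A)=\{0\}\cup\Fan_{d-1}(\hat A)\subseteq R_{d-1}(A).
$$
\end{prop}

\begin{proof}
(1) Consider a nontrivial germ of type $\hat A$ and dimension $d-1$,
with data $\Lambda,\Delta,C,\psi$. Its minimal log discrepancy $r$ is
attained at a point $x\in\Lambda\cap\Int C$ of some maximal cone
$\sigma$. Every ray of $\Delta$ contains a nonzero $g\in\Lambda$ with
$\psi(g)\in\bar A$. By Carath\'eodory's theorem,
$x=\sum_{i=1}^sx_ig_i$ with $x_i>0$, where the $g_i$ are linearly
independent vectors of this kind on rays of $\sigma$. Put
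$a_i=\psi(g_i)$. Lemma~\ref{cara} gives $r\in R_s(A)$, and $s\le d-1$.

Assume $s=d-1$. We show that $r\in W_d(A)$. There exist
$0\ne g_d\in\Lambda\cap C$ and $a_d\in\bar A$ such that
$$
\psi(g_d)\le a_d,\qquad \psi_\sigma(g_d)<a_d.
$$
Indeed, if $\Delta$ has a ray outside $\sigma$, take $g_d$ on it with
$a_d=\psi(g_d)\in\bar A$. Otherwise nontriviality provides $g_d$ with
$\psi(g_d)<1$, and we take $a_d=1$.

Define $\pi\colon\R^d\to\Lambda_\R$ by $\pi(e_i)=g_i$, and let
$H=\pi^{-1}(\Lambda)$. Then $H^0=\ker\pi=\R v$ with $v_d=1$. This line
is not an axis, since all $g_i$ are nonzero. From
$\psi_\sigma(\pi v)=0$ we get
$$
\langle v,a\rangle=a_d-\psi_\sigma(g_d)>0.
$$
If $y\in H$ is positive, then $\pi y\in\Lambda\cap\Int C$, and
convexity gives $\langle y,a\rangle\ge\psi(\pi y)\ge r$. The points
$(x_1,\ldots,x_{d-1},0)+tv$, for small $t>0$, show that $\mld(H,a)=r$.

(2) Let $(H,a)$ be as in the definition of $W_d(A)$, with $H^0=\R v$
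and $\langle v,a\rangle>0$. Let $\pi$ be the projection onto
$\R^d/\R v$, and put $\Lambda=\pi(H)$ and $g_i=\pi(e_i)\ne0$. Let $C$
be the cone spanned by the $g_i$, and let $J=\{j;v_j>0\}$, a nonempty
set.

A line parallel to $v$ which meets the orthant $y\ge0$ enters it at
exactly one point of the union of the facets $y_j=0$, $j\in J$. So
$\pi$ maps this union bijectively onto $C$, and the cones
$$
\sigma_j=\sum_{i\ne j}\R_{\ge0}\,g_i\qquad(j\in J)
$$
define a simplicial fan with support $C$. The function
$$
\psi(w)=\min\{\langle y,a\rangle;\ y\ge0,\ \pi y=w\}
$$
is computed at the entry point, hence is linear on each $\sigma_j$.
We have
$$
\psi_{\sigma_j}(g_i)=a_i\quad(i\ne j),\qquad
\psi_{\sigma_j}(g_j)=a_j-\frac{\langle v,a\rangle}{v_j}<a_j.
$$
Since $\pi$ maps the open orthant onto $\Int C$, the number
$\mld(H,a)$ is the minimum of $\psi$ on $\Lambda\cap\Int C$. It is
zero if $C=\Lambda_\R$. Otherwise the displayed formulas show that we
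have a toric Fano germ of type $\hat A$. If $|J|\ge2$, the contraction
is not an isomorphism. If $J=\{j\}$, then $\psi(g_j)<1$. In both cases
the germ is nontrivial.

(3) A nonzero element of $R_{d-2}(A)$ is the minimal log discrepancy
at the invariant point of an affine toric log variety $(Y,B_Y)$ of
type $\hat A$ and dimension $s$, with $1\le s\le d-2$. The nontrivial
germ $Y\times{\mathbb P}^{d-1-s}\to Y$, with the pulled back boundary,
has the same minimal log discrepancy.
\end{proof}

\begin{cor}\label{key}
Let $N$ be a lattice in $\R^s$, with $s\le d-1$, and let
$a\in\bar A^s$. Assume that $s\le d-2$, or that $\langle w,a\rangle<1$
for some nonzero $w\ge0$ in $N$. Then $\mld(N,a)\in\Mld^{tor}_d(A)'$.
\end{cor}

\begin{proof}
If $s=d-1$, the orthant and $\psi=\langle\cdot,a\rangle$ define a
nontrivial germ of type $\hat A$. Apply Proposition~\ref{fano} and
Lemma~\ref{approx}.
\end{proof}

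\section{Terminal cyclic quotients}

Corollary~\ref{key} does not apply to canonical singularities of
dimension $d-1$. However, their minimal log discrepancies can often be
realized by other lattices, to which it does apply.

Write $|y|=\sum y_i$, $\mld(N)=\mld(N,(1,\ldots,1))$ and
$R_n=R_n(\{1\})$. Thus $R_1=\{0\}\cup\{\frac1l;l\ge1\}$, and
$R_m+R_n\subseteq R_{m+n}$ by (b). A lattice $N$ is {\em terminal} if
$|w|>1$ for every nonzero $w\ge0$ in $N$ other than the $e_i$.

The first lemma adapts the greedy algorithm for Egyptian fractions.

\begin{lem}\label{greedy}
Let $\theta\in(0,1)$ be rational, with denominator $q\le2^{2^{k-1}}$
for some integer $k\ge1$. Then $\theta\in R_{2k}$.
\end{lem}

\begin{proof}
We first check that $\lceil q/l\rceil/q\in R_2$ for $1\le l\le q$.
This is clear if $l\mid q$. Otherwise write $q=lb+c$ with $0<c<l$, and
let $N=\Z^2+\Z(\frac bq,\frac1q)$. A positive $y\in N$ satisfies
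$ly_1+cy_2\ge1$ and $qy_2\ge1$, since both left hand sides are
integers. Hence $l|y|\ge1+(l-c)/q$, with equality at
$(\frac bq,\frac1q)$. So $\mld(N)=(b+1)/q$.

Take $l=\lceil1/\theta\rceil$ and $\theta_1=\theta-\lceil q/l\rceil/q$.
Then $\theta_1\in\frac1q\Z$ and
$$
0\le\theta_1\le\theta-\tfrac1l<\tfrac\theta l\le\min(\tfrac12,\theta^2).
$$
Repeat with the same $q$, as long as the remainder is nonzero. After
at most $k$ steps the remainder is less than $2^{-2^{k-1}}\le1/q$,
hence zero.
\end{proof}

Given $q$, a {\em cell} is an open interval $(\frac cq,\frac{c+1}q)$
with $c\in\Z$.

\begin{lem}\label{cell}
Let $C_1,\ldots,C_m$ be cells, and let $j$ be the least positive
integer such that each of them meets $\frac1j\Z$. Then
$j/q\in R_{m+1}$.
\end{lem}

\begin{proof}
Consider the cone in $\R^{m+1}$ over the lattice cube
$q\bar C_1\times\cdots\times q\bar C_m\times\{q\}$. The function
$\psi(y)=y_{m+1}/q$ equals $1$ on the vertices of the cube, and its
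minimum on the interior lattice points of the cone is $j/q$. Apply
Carath\'eodory's theorem and Lemma~\ref{cara}.
\end{proof}

The pairing argument in the next proof can be seen as a truncated form
of White's terminal lemma~\cite{Wh64}.

\begin{prop}\label{term}
Let $x\in\Q^t\cap(0,1)^t$ be such that $N=\Z^t+\Z x$ is terminal and
$\mld(N)=|x|>t-3$. Assume that $|x|=h+\theta$, with $h\in\Z$ and
$0<\theta<1$. Then $\theta\in R_{t-h}$.
\end{prop}

\begin{proof}
(1) Write $\theta=j/q$ in lowest terms. Then $q$ divides the order of
$N/\Z^t$, and every unit modulo $q$ lifts to a unit modulo this order.
So for every $i$ prime to $q$ there exists $y\in N\cap(0,1)^t$ with
$|y|\equiv i/q$ modulo $\Z$. Since $(1,\ldots,1)-y$ is also a positive
point of $N$,
$$
|x|\le|y|\le t-|x|.
$$
Terminality gives $|x|>1$. Hence $(t,h)$ is $(3,1)$, $(5,2)$ or
$(4,1)$. In the first two cases $|y|$ has integer part $h$, and taking
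$i=1$ gives $\theta=1/q\in R_1$.

Let $t=4$. We must show that $\theta\in R_3$. If $j>q/2$, the
inequalities show that no integer strictly between $q-j$ and $j$ is
prime to $q$. So $j$ is $\frac{q+1}2$, $\frac q2+1$ or $\frac q2+2$,
according as $q$ is odd, $q\equiv0$ or $q\equiv2\pmod4$. In each case
$\theta-\frac12\in R_1$. The case $j\le2$ is clear as well, so we
assume $3\le j\le q/2$.

(2) For $y\in N$, let $y^+\in(0,1]^4$ be its representative modulo
$\Z^4$, and put $S(y)=|y^+|$. If $y\notin\Z^4$, then
$$
1+\theta\le S(y)<3,
$$
the upper bound being terminality applied to $(1,1,1,1)-y^+$.

Let $G=\{g\in N;|g|\in\Z\}/\Z^4$, and let $e$ be its order. A nonzero
$g\in G$ has $S(g)=S(-g)=2$, so none of its coordinates is an integer.
Each coordinate therefore identifies $G$ with $\frac1e\Z/\Z$, and
summing coordinate by coordinate gives
$$
S(ey)=\sum_{g\in G}S(y+g)-2(e-1)\qquad(y\in N).
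$$

Choose $y\in N$ with $|y|\equiv1/q$, and put $z=(ey)^+\in\frac1q\Z^4$.
For $0<i<j$, the function $S$ equals $2+i/q$ on $iy+G$. On $jy+G$ it
is at most $2+j/q$, with strict inequality at $x$. Hence $|z|=2+e/q$,
and the integers
$$
D(i):=\sum_{k=1}^4\lceil iz_k\rceil-2i-2=2+\frac{ie}q-S(iz)
$$
satisfy $D(i)=0$ for $0<i<j$, and $D(j)>0$.

(3) As $D(2)=0$, we may assume $z_1\le z_2\le\frac12<z_3\le z_4$. For
$(u,v)=(z_1,z_4)$ and $(u,v)=(z_2,z_3)$ we have
$$
\lceil iu\rceil+\lceil iv\rceil-i-1=
\begin{cases}
\#\bigl(\frac1i\Z\cap(1-v,u)\bigr)&\mbox{if } u+v>1,\\
-\#\bigl(\frac1i\Z\cap[u,1-v]\bigr)&\mbox{if } u+v\le1.
\end{cases}
$$
This attaches to each of the two pairs an open or a closed interval in
$[0,\frac12]$, with endpoints in $\frac1q\Z$, and $D(i)$ is the sum of
the two signed counts. Since $D(j)>0$, one of the intervals, say $U$,
is open and meets $\frac1j\Z$.

Every non-integral point of $\frac1j\Z$ lies in a cell, because
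$\gcd(j,q)=1$. So if $U$ contains no fraction with denominator less
than $j$, Lemma~\ref{cell} gives $\theta\in R_2$.

(4) Assume that the least denominator $b$ occurring in $U$ is less
than $j$. Note that $b\ge3$. Since $D(b)=0$, the other interval $F$ is
closed. The ordering of the $z_k$ shows that $U\cap F=\emptyset$. By
M\"obius inversion, $U$ and $F$ contain equally many reduced fractions
of each denominator less than $j$, and $U$ contains more of
denominator $j$ than $F$ does. Let $\alpha/b\in U$ and $\beta/b\in F$
be reduced fractions. They are distinct and lie in $(0,\frac12)$, so
$\alpha\not\equiv\pm\beta\pmod b$.

Let $c$ be the least denominator among the fractions of $U$ other than
$\alpha/b$. Then $\alpha/b$ has a neighbour of denominator $c$ in the
Farey sequence of order $c$, so $\alpha c\equiv\pm1\pmod b$. The same
argument applies to $F$. If $F$ contained a second fraction of
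denominator at most $j$, the number $c$ would be the same for both
intervals, and we would get $\alpha\equiv\pm\beta$. Hence $\beta/b$ is
the only fraction of denominator at most $j$ in $F$. It follows that
$c=j$ and $\gcd(b,j)=1$. In particular $F\cap\frac1j\Z=\emptyset$.

Let $C_1\subseteq U$ be a cell meeting $\frac1j\Z$. For $i<j$, it can
meet $\frac1i\Z$ only if $b\mid i$. Let $\xi$ be a point of
$\frac1j\Z$ nearest to $\beta/b$. Then $0<\xi<1$, so $\xi$ lies in a
cell $C_2$. This cell is disjoint from $F$, since $\xi\notin F$. Thus
every $w\in C_2$ satisfies
$$
0<\Bigl|w-\frac\beta b\Bigr|<\frac1{2j}+\frac1q\le\frac1j.
$$
So $C_2$ misses $\frac1i\Z$ whenever $b\mid i$ and $i<j$.
Lemma~\ref{cell}, applied to $C_1$ and $C_2$, gives $\theta\in R_3$.
\end{proof}

\section{Accumulation points of $\Mld^{tor}_d(A)$}

The results of this section together prove Theorem~\ref{main}.

\begin{thm}\label{acc}
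\begin{itemize}
\item[(1)] $\Mld^{tor}_d(A)'=\{0\}\cup\Fan_{d-1}(\hat A)\cup P_d(A)$.
\item[(2)] The limits of strictly increasing sequences in
$\Mld^{tor}_d(A)$ are exactly the numbers $\mld(N,a)$ of the following
form: $N$ is a lattice in $\R^s$ with $1\le s\le d$, primitive if
$s=d$, and $a\in\bar A^s$ has a coordinate which is the limit of a
strictly increasing sequence in $A$.
\end{itemize}
\end{thm}

\begin{proof}
(1) An element of $P_d(A)$ is $\mld(N,a)$ with $N$ primitive and some
$a_i\in A'$. Varying $a_i$ and using (a), we see that it is an
accumulation point. The same holds for $\{0\}\cup\Fan_{d-1}(\hat A)$,
by Proposition~\ref{fano} and Lemma~\ref{approx}.

Conversely, let $r$ be an accumulation point. By
Proposition~\ref{ambro} and Lemma~\ref{compact}, there are primitive
lattices $N_k\to H$ in some $\R^s$, $2\le s\le d$, and vectors
$a^k\in A^s$ converging to $a$, such that
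$\mld(N_k,a^k)\ne r=\mld(H,a)$. Apply Proposition~\ref{dich}. In case
(i) we get $r\in P_d(A)$. In case (ii) we get $r\in R_{d-2}(A)$,
unless $s=d$ and $H^0$ is a line. This line is not an axis $\R e_i$:
otherwise $N_k$ would contain points of $\R e_i$ close to $e_i/2$,
against primitivity. So $r\in W_d(A)$, and we conclude by
Proposition~\ref{fano}.

(2) Keep this notation, and assume $\mld(N_k,a^k)<r$ for all $k$.
After passing to a subsequence, there is a vertex $p$ of $H$ with
$$
\langle p,a^k\rangle=\mld(H,a^k)\le\mld(N_k,a^k)<r
$$
for all $k$. In the limit, $\langle p,a\rangle=r$. So for some $i$ in
$I=\{i;p_i>0\}$ we have $a_i^k<a_i$ infinitely often. By
Lemma~\ref{vertex}, $r=\mld(\Z^I+\Z p_I,a_I)$. If $|I|=d$, then
$H^0=0$, so $p\in N_k$ for large $k$ and $\Z^d+\Z p$ is primitive.

Conversely, let $(N,a)$ be as stated, and replace the given coordinate
$a_i$ by a sequence in $A$ which increases strictly to it. The
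resulting values increase strictly to $\mld(N,a)$. It suffices to see
that they lie in the closure of $\Mld^{tor}_d(A)$. For $s=d$ this
follows from Proposition~\ref{ambro}, and for $s<d$ from
Corollary~\ref{key} with $w=e_i$.
\end{proof}

\begin{thm}\label{exc}
Let $r\in R_{d-1}(A)\setminus\Mld^{tor}_d(A)'$. Then:
\begin{itemize}
\item[(1)] $r=\mld(N)$ for a terminal lattice $N=\Z^{d-1}+\Z x$.
\item[(2)] $0,1\notin A'$.
\item[(3)] If $r\ne d-1$, then $1<r<d-4$, and the denominator of $r$
exceeds $2^{2^{(d-r-4)/2}}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $n=d-1$. A {\em presentation} of $r$ is a lattice $N$ in $\R^s$,
$s\le n$, together with $a\in\bar A^s$ such that $\mld(N,a)=r$.
Presentations exist by Lemma~\ref{R}. By Corollary~\ref{key}, all of
them satisfy
\begin{equation}\tag{$*$}
s=n,\quad a=(1,\ldots,1),\quad
|w|\ge1\ \mbox{ for all nonzero } w\ge0 \mbox{ in } N.
\end{equation}

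(1) Choose a presentation with $[N:\Z^n]$ minimal, and let
$x\in N\cap(0,1]^n$ have $|x|=r$. Then $N=\Z^n+\Z x$. Suppose that $N$
is not terminal. Then some $w\ge0$ in $N$ has $|w|=1$ and all
coordinates less than $1$. Choose $j$ with $w_j>0$ and $x_j/w_j$
minimal. The point $x$ lies in the cone spanned by $w$ and the $e_i$,
$i\ne j$. Lemma~\ref{cara} now gives a presentation which either has
$s<n$, or has index $w_j[N:\Z^n]$. Both are impossible.

(2) The lattice $N$ is primitive by $(*)$. If $0\in A'$, then
$r=\mld(N\times\Z,(1,\ldots,1,0))$ lies in $P_d(A)$. If $1\in A'$,
then $r$ is a limit of numbers $\mld(N,(a_1,1,\ldots,1))$ with
$a_1\in A\setminus\{1\}$, and these are accumulation points by
Corollary~\ref{key}. In both cases $r$ would be an accumulation point.

(3) Assume $r\ne n$, so that $1\le r<n$. Then $r$ is not an integer,
for otherwise the lattice $\Z^r$ would violate $(*)$. Write
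$r=h+\theta$ with $h\in\Z$ and $0<\theta<1$. We claim that
$$
\theta\notin R_{n-h}.
$$
Indeed, if $\theta=\mld(N_1)$ with $N_1$ of rank at most $n-h$, then
$\Z^h\times N_1$ is a presentation of $r$. It contains a nonzero
$w\ge0$ with $|w|=\theta$, which violates $(*)$.

After reordering, $x=(1,\ldots,1,x')$ with $x'\in(0,1)^t$. Then
$N=\Z^{n-t}\times N'$, where $N'=\Z^t+\Z x'$ is terminal and
$\mld(N')=|x'|=r-n+t$. If $r>n-3$, Proposition~\ref{term} gives
$\theta\in R_{n-h}$, contrary to the claim. Hence $1<r<n-3=d-4$.

Finally, let $k=\lfloor(n-h)/2\rfloor\ge1$. By the claim and
Lemma~\ref{greedy}, the denominator of $r$ exceeds $2^{2^{k-1}}$, and
$k-1\ge(d-r-4)/2$.
\end{proof}

\begin{cor}
The closure of $\Mld^{tor}_d(A)$ is
$\Mld^{tor}_d(\bar A)\cup R_{d-1}(A)$.
\end{cor}

\begin{proof}
The closure lies in this union by Theorem~\ref{acc} and
Proposition~\ref{fano}, and we know that it contains
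$\Mld^{tor}_d(\bar A)$. Suppose that $r\in R_{d-1}(A)$ is not an
accumulation point. If $d\ge3$, then $r\in\Mld^{tor}_d(A)$ by
Theorem~\ref{exc}.(1) and Proposition~\ref{ambro}. If $d=2$, then
$r=1=\mld(\Z^2+\Z(\frac12,\frac12))\in\Mld^{tor}_2(A)$.
\end{proof}

\begin{thm}
Assume $A'\subseteq\{0\}$.
\begin{itemize}
\item[(1)] If $A$ is infinite, then $\Mld^{tor}_d(A)'=R_{d-1}(A)$. If
$A$ is finite, then
$\Mld^{tor}_d(A)'\subseteq R_{d-1}(A)\setminus\{d-1\}$, with equality
for $d\le5$.
\item[(2)] $\Mld^{tor}_d(A)^{(k)}=R_{d-k}(A)$ for $2\le k\le d$.
\item[(3)] In decreasing order, $\Mld^{tor}_d(A)\setminus\{0\}$ has
order type $\omega^d$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By (c) we have $P_d(A)\subseteq R_{d-1}(A)$, so
$\Mld^{tor}_d(A)'\subseteq R_{d-1}(A)$. If $A$ is infinite, then
$0\in A'$, and equality follows from Theorem~\ref{exc}.

Let $A$ be finite. Let $N\ne\Z^d$ be a primitive lattice in $\R^d$,
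and take $y\in N\cap(0,1]^d$ outside $\Z^d$. The number $t$ of
coordinates with $y_i<1$ is at least two. Replacing each of them by
$1-y_i$ gives another positive point of $N$, so
$\mld(N,a)\le d-t/2\le d-1$ for all $a\in A^d$. Hence the elements of
$\Mld^{tor}_d(A)$ larger than $d-1$ come from the lattice $\Z^d$, and
they are finite in number. By Theorem~\ref{acc}.(2), $d-1$ is not a
limit from below either. The equality for $d\le5$ follows from
Theorem~\ref{exc}.(3).

(2) We have $R_n(A)'=R_{n-1}(A)$ for $n\ge1$
(compare~\cite[Proposition 3.9]{Am06}). Indeed, the inclusion
$\subseteq$ follows from Lemma~\ref{compact}, Proposition~\ref{dich}
and (c). The opposite one follows from
$$
\mld(N\times\tfrac1l\Z,(a,1))=\mld(N,a)+\tfrac1l.
$$
If $N$ has rank at most $d-2$ and $l\ge2$, these numbers lie in
$\Mld^{tor}_d(A)'$ by Corollary~\ref{key}. Therefore
$$
R_{d-2}(A)\subseteq\Mld^{tor}_d(A)^{(2)}\subseteq
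R_{d-1}(A)'=R_{d-2}(A),
$$
and we conclude by induction on $k$.

(3) By Theorem~\ref{acc}.(2), the closure of $\Mld^{tor}_d(A)$ is well
ordered by $\ge$. Being compact, it is isomorphic as an ordered
topological space to an ordinal interval $[0,\gamma]$, with $\gamma$
corresponding to the number $0$. The $d$-th derived set of
$[0,\gamma]$ consists of its nonzero multiples of $\omega^d$. By (2)
this set is $\{\gamma\}$, so $\gamma=\omega^d$. The set
$\Mld^{tor}_d(A)\setminus\{0\}$ corresponds to a subset of
$[0,\omega^d)$ containing all isolated points, and hence has order
type $\omega^d$.
\end{proof}

\end{document}
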